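\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\av}{av}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Criteria for Monge-Amp\`ere equations on reflexive polytopes]{Checkable criteria for solvability of Monge-Amp\`ere equations on reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreasson and Hultgren characterized solvability of the Monge-Amp\`ere equation on a reflexive polytope by the support of an optimal transport plan. We give criteria that can be checked without knowing the plan. For a class of measures containing Lebesgue measure, only orthogonal pairs of facets that are not separated by a mirror can obstruct solvability. We also find a new finite dimensional obstruction, which is complete for Lebesgue measure on polygons but not on three-dimensional polytopes. As applications, we determine the optimal oscillation bound on the density for every reflexive simplex, solve the equation for all smooth toric Fano varieties of Picard number at most two, and show that it has no solution for a smooth toric Fano variety of Picard number three in each dimension at least four.
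\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a lattice of rank $d+1\geq 2$ with dual $N$, let $\Delta\subset M_\R$ be a reflexive polytope and let $Y$ be the corresponding toric Fano variety. A \emph{height function} is a map $h:\Delta\cap M\to\Z$ which vanishes at the origin and is positive elsewhere. It determines a degenerating family of Calabi-Yau hypersurfaces in $Y$, and a polytope
$$\Delta^\vee_h=\{n\in N_\R:\la m,n\ra\leq h(m)\text{ for all }m\in\Delta\cap M\}.$$
The function $h_0$ which equals $1$ away from the origin gives the dual polytope $\Delta^\vee$.

We keep the notation of \cite{AH}. Thus $A=\partial\Delta$ and $B=\partial\Delta_h^\vee$. The letters $\sigma$ and $\tau$ denote facets of $\Delta$ and $\Delta^\vee_h$, with relative interiors $\sigma^\circ,\tau^\circ$ and primitive outward normals $n_\sigma\in N$, $m_\tau\in M$. The unions of the open facets are $A^\circ$ and $B^\circ$. They carry lattice measures $\mu_M$ and $\nu_N$, and we scale $\nu_N$ to have mass $\mu_M(A)$. Throughout, $\nu$ is a positive measure on $B^\circ$ of this mass. Let $\mathcal P(\Delta)$ be the set of convex functions on $N_\R$ at bounded distance from the support function of $\Delta$. The equation we study is
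\begin{equation}\label{eq:MA}
\MA(\Psi|_{B^\circ})=\nu,\qquad \Psi\in\mathcal P(\Delta),
\end{equation}
in the sense of Aleksandrov on each open facet.

When $Y$ is smooth, $h=h_0$ and $\nu=\nu_N$, a solution describes the limit of the Calabi-Yau potentials and yields the metric SYZ conjecture for the family \cite{HJMM,Li,AH}. That conjecture has since been proved for all polarized maximal degenerations \cite{BL,LiVal}, by an argument which does not make the limit explicit. So it remains of interest to know when \eqref{eq:MA} is solvable. On tropical varieties, existence can fail even in larger classes of potentials \cite{APW}.

Since $m_\tau$ is a lattice point of $A$, the number $\la m_\tau,n_\sigma\ra$ is an integer which is at most $1$. We call the pair $(\sigma,\tau)$ \emph{incident}, \emph{orthogonal} or \emph{negative} according as it is $1$, $0$ or negative. Let $Z\subset A\times B$ be the union of $\sigma\times\tau$ over all incident pairs. A transport plan between $\mu_M$ and $\nu$ is \emph{optimal} if it maximizes the integral of $\la m,n\ra$. Our starting point is the following theorem.

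\begin{thmA}[{\cite[Theorem 1]{AH}}]
Equation \eqref{eq:MA} is solvable if and only if some optimal transport plan is concentrated on $Z$.
\end{thmA}

In this case $(\Delta,h,\nu)$ is called \emph{stable}, and $\Delta$ is called stable if $(\Delta,h_0,\nu_N)$ is. Verifying stability requires information about an optimal plan, and three ways to get it are known. Li \cite{Li} proved stability for $\nu_N$ when there are no orthogonal pairs. Reflection symmetries give stability for symmetric measures on the standard simplex \cite{HJMM} and on Weyl polytopes \cite{DH}. Finally, the data is unstable if some facet has more mass than all facets incident to it; this is called \emph{structural instability} in \cite{AH}. These results leave most three-dimensional reflexive polytopes undecided. They also leave open whether all Delzant reflexive polytopes are stable.

For $n\in\Delta_h^\vee$, let $p_\sigma(n)$ be the last point of $\Delta^\vee_h$ on the ray $n+\R_{\geq0}n_\sigma$.

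\begin{definition}
A pair $(\sigma,\tau)$ is \emph{mirrored} if there is a linear reflection $s$ of $M_\R$ which preserves $\Delta$, whose adjoint preserves $\Delta^\vee_h$ and $\nu$, and which satisfies $\la sm_\tau,n_\sigma\ra>\la m_\tau,n_\sigma\ra$. It is \emph{critical} if it is orthogonal and not mirrored. A negative pair is \emph{dominated} if
$$\nu(E)\leq|\la m_\tau,n_\sigma\ra|\,\nu(p_\sigma(E))\quad\text{for all Borel sets }E\subset\tau^\circ.$$
The measure $\nu$ is \emph{tame} if it is absolutely continuous with respect to $\nu_N$ and every negative pair is dominated or mirrored.
\end{definition}

Let $\kappa\geq1$ be the least value of $|\la m_\tau,n_\sigma\ra|$ over negative pairs. By Lemma~\ref{lem:Jac} below, $\nu=f\nu_N$ is tame whenever $\sup f\leq\kappa^2\inf f$. In particular, $\nu_N$ is always tame. Our first theorem has no stability hypothesis.

\begin{theorem}\label{thm:main}
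Let $\nu$ be tame, let $\Psi\in\mathcal P(\Delta)$ be a Kantorovich potential of $\nu$ (see Section~\ref{sec:grad}) and put
$$K=\bigcup_{(\sigma,\tau)\ \mathrm{critical}}\{n\in\tau^\circ:\Psi(n+n_\sigma)=\Psi(n)+1\}.$$
Then $\MA(\Psi|_{B^\circ})=\nu|_{B^\circ\setminus K}$. Every optimal plan is concentrated on the incident and the critical pairs, and gives the latter total mass $\nu(K)$. Equation \eqref{eq:MA} is solvable if and only if $\nu(K)=0$. In particular, it is solvable if there are no critical pairs.
\end{theorem}

\begin{remark}
The proof builds on two earlier ideas. Comparing masses under the projections $p_\sigma$ is due to Li. For $\nu=\nu_N$ and without reflections, Theorem~\ref{thm:main} is close to the structure theory in \cite[Section 2]{Li}. Excluding pairs by a reflection is the argument of \cite{HJMM,AH} and \cite[Section 3]{DH}. What we add is an estimate for a single pair which holds for every measure (Lemma~\ref{lem:neg}). It allows the two ideas to be combined, and it is sharp.
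\end{remark}

\begin{corollary}\label{cor:simplex}
Let $\Delta$ be a reflexive simplex and $h=h_0$. Then \eqref{eq:MA} is solvable for all $\nu=f\nu_N$ with $\sup f\leq\Lambda\inf f$ if and only if $\Lambda\leq\kappa^2$. For $Y=\PP^{d+1}$ this threshold is $(d+1)^2$.
\end{corollary}

\begin{corollary}\label{cor:edges}
Assume every edge of $\Delta$ of lattice length one is reversed by a linear reflection preserving $\Delta$. Then $\Delta$ and $\Delta^\vee$ are stable.
\end{corollary}

The hypothesis of Corollary~\ref{cor:edges} is preserved under products. It holds for the $\PP^1$-bundle $\PP(\mathcal O\oplus\mathcal O(d))$ over $\PP^d$, to which neither \cite{Li} nor \cite{DH} applies.

We next turn to obstructions. Let $B_\sigma$ be the union of the facets incident to $\sigma$.

\begin{definition}
The data $(\Delta,h,\nu)$ is \emph{balanced} if $\nu=\sum_\sigma\nu_\sigma$, where each $\nu_\sigma$ is a positive measure on $B_\sigma$ of mass $\mu_M(\sigma)$, and
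\begin{equation}\label{eq:bal}
\sum_\sigma n_\sigma\wedge\int n\,d\nu_\sigma=0\quad\text{in }\Lambda^2N_\R .
\end{equation}
\end{definition}

\begin{remark}
This is a convex condition in finitely many variables. It is equivalent to the inequality
\begin{equation}\label{eq:dual}
\sum_\tau\int_{\tau^\circ}\max_{\sigma\ni m_\tau}\big(\alpha_\sigma+\omega(n_\sigma,n)\big)\,d\nu(n)\geq\sum_\sigma\alpha_\sigma\mu_M(\sigma)
\end{equation}
for all real numbers $\alpha_\sigma$ and all skew forms $\omega$ on $N_\R$. Indeed, let $(\nu_\sigma)$ run over all splittings of $\nu$ into measures on the sets $B_\sigma$. Their masses, together with the left side of \eqref{eq:bal}, fill a compact convex set whose support function is the left side of \eqref{eq:dual}. Taking $\omega=0$ gives the inequalities of Hall's marriage theorem, which include the obstruction in \cite{AH}.
\end{remark}

\begin{theorem}\label{thm:bal}
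If \eqref{eq:MA} is solvable, then $(\Delta,h,\nu)$ is balanced. For $\nu=\nu_N$ and $d=1$ the converse holds for every $h$, and both conditions are equivalent to the finitely many inequalities \eqref{eq:poly}. For $\nu=\nu_N$ and $d=2$ the converse is false.
\end{theorem}

It follows that exactly $13$ of the $16$ reflexive polygons are stable. One of the other three is not structurally unstable. Our last theorem concerns the case relevant to smooth hypersurfaces.

\begin{theorem}\label{thm:Delzant}
If $Y$ is smooth and has Picard number at most two, or is a smooth surface, then $\Delta$ is stable. For every $d\geq3$ there is a smooth toric Fano variety of dimension $d+1$ and Picard number three for which \eqref{eq:MA} has no solution when $h=h_0$ and $\nu=\nu_N$.
\end{theorem}

Two problems remain open. For $d\geq2$ we have no finite condition that is both necessary and sufficient, and Theorem~\ref{thm:bal} rules out the natural candidate. Also, Theorem~\ref{thm:Delzant} is sharp in the Picard number but leaves out threefolds. Corollary~\ref{cor:edges} covers ten of the eighteen smooth toric Fano threefolds, and we do not decide the other eight.

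\subsection*{Outline}
Sections~\ref{sec:proj} and~\ref{sec:grad} collect facts about projections and the $c$-gradient. Section~\ref{sec:plans} proves three constraints on optimal plans. In Section~\ref{sec:MA} we deduce Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:bal}. Section~\ref{sec:polygons} treats $d=1$. The corollaries and the remaining parts of Theorems~\ref{thm:bal} and~\ref{thm:Delzant} are proved in Section~\ref{sec:ex}.

\section{Reflexive Polytopes}\label{sec:proj}
Let $\St(m_\tau)$ be the union of the facets of $\Delta$ incident to $\tau$, and let $\pi_\tau:M_\R\to M_\R/\R m_\tau$ be the quotient map. For $m\in\Delta$, let $p_\tau(m)$ be the last point of $\Delta$ on the ray $m+\R_{\geq0}m_\tau$. The facts in this section and the next go back to \cite{HJMM,Li,AH}. We include proofs since we need them in a slightly different form.

\begin{lemma}\label{lem:Jac}
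The map $p_\tau$ retracts $\Delta$ onto $\St(m_\tau)$, and $\pi_\tau:\St(m_\tau)\to\pi_\tau(\Delta)$ is a bijection preserving lattice measure. Likewise, $p_\sigma$ retracts $\Delta^\vee_h$ onto $B_\sigma$. If $\la m_\tau,n_\sigma\ra=-k<0$, then
$$\mu_M(p_\tau(S))=k\mu_M(S),\qquad\nu_N(p_\sigma(E))=k\nu_N(E)$$
for all Borel sets $S\subset\sigma$ and $E\subset\tau$.
\end{lemma}
\begin{proof}
A ray with direction $m_\tau$ leaves $\Delta$ exactly at the points of facets with $\la m_\tau,n_\sigma\ra>0$, and these are the incident facets. Given $\sigma$, choose a basis $b_0,\dots,b_d$ of $M$ with $\la b_0,n_\sigma\ra=1$ and $\la b_i,n_\sigma\ra=0$ for $i\geq1$. Then
$$m_\tau\wedge b_1\wedge\dots\wedge b_d=\la m_\tau,n_\sigma\ra\,b_0\wedge\dots\wedge b_d .$$
As $m_\tau$ is primitive, $\pi_\tau|_\sigma$ has Jacobian $|\la m_\tau,n_\sigma\ra|$. Since $\pi_\tau\circ p_\tau=\pi_\tau$, the claims about $p_\tau$ follow. The proof for $p_\sigma$ is the same.
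\end{proof}

\section{The c-gradient}\label{sec:grad}
By Kantorovich duality \cite[Theorem 5.10]{Vi} there are functions $\Phi,\Psi$ with
$$\Phi(m)=\max_{n\in B}\big(\la m,n\ra-\Psi(n)\big),\qquad\Psi(n)=\max_{m\in A}\big(\la m,n\ra-\Phi(m)\big),$$
such that a transport plan is optimal if and only if it is concentrated on
$$\Gamma=\{(m,n)\in A\times B:\Phi(m)+\Psi(n)=\la m,n\ra\}.$$
These formulas extend $\Phi$ and $\Psi$ to convex Lipschitz functions on $M_\R$ and $N_\R$, and $\Psi\in\mathcal P(\Delta)$. We call $\Psi$ a \emph{Kantorovich potential} of $\nu$. The closed set $\Gamma$ is the graph of its $c$-gradient, and we call $m$ and $n$ \emph{partners} if $(m,n)\in\Gamma$. Any two points $(m,n),(m',n')$ of $\Gamma$ satisfy
\begin{equation}\label{eq:mon}
\la m-m',n-n'\ra\geq0 .
\end{equation}

\begin{lemma}\label{lem:ray}
A point $n\in B$ has a partner in $\sigma$ if and only if $\Psi(n+n_\sigma)=\Psi(n)+1$. Assume $m\in\sigma$ is such a partner, and $n'=n+\rho n_\sigma\in B$ with $\rho>0$. Then $m$ is a partner of $n'$. Moreover, every partner of $n'$ lies in $\sigma$ and is a partner of $n$. The last two claims also hold with the roles of $A$ and $B$ exchanged.
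\end{lemma}
\begin{proof}
For $m'\in A$ and $\rho>0$ we have
$$\la m',n+\rho n_\sigma\ra-\Phi(m')\leq\Psi(n)+\rho,$$
with equality if and only if $m'$ lies in $\sigma$ and is a partner of $n$. All claims follow by maximizing over $m'$. For the exchanged statement, use that $\la m_\tau,\cdot\ra\leq h(m_\tau)$ on $B$, with equality exactly on $\tau$.
\end{proof}

If $\Phi|_\sigma$ is differentiable at $m\in\sigma^\circ$, then every partner of $m$ represents its differential in $N_\R/\R n_\sigma$. This applies to $\mu_M$-almost every $m$.

\begin{lemma}\label{lem:push}
For every optimal plan $\gamma$ and every Borel set $F\subset B^\circ$,
$$\MA(\Psi|_{B^\circ})(F)=\sum_\sigma\gamma\big(\sigma^\circ\times(B\cap p_\sigma^{-1}(F))\big).$$
\end{lemma}
\begin{proof}
We may assume $F\subset\tau^\circ$. The subdifferential of $\Psi|_\tau$ at $n\in\tau^\circ$ is the image under $\pi_\tau$ of the convex hull of the partners of $n$. If $m$ lies in this hull, then $\Phi(m)\leq\la m,n\ra-\Psi(n)$ by convexity. Also $\Phi(m+\rho m_\tau)\leq\Phi(m)+\rho\la m_\tau,n\ra$ for $\rho\geq0$, so $p_\tau(m)$ is a partner of $n$. By Lemma~\ref{lem:Jac}, the left side is therefore the $\mu_M$-measure of the set $H$ of points in $\St(m_\tau)$ with a partner in $F$.

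Let $m\in\sigma^\circ$ be a point of differentiability. Then $T(m)=p_\sigma(n)$ is the same for all partners $n$ of $m$, and it is itself a partner by Lemma~\ref{lem:ray}. If $T(m)\in F$, then $B_\sigma$ meets $\tau^\circ$, so $(\sigma,\tau)$ is incident and $m\in H$. Conversely, if $m\in H$ and $n\in F$ is a partner, then $T(m)=n$. Thus $\mu_M(H)=\mu_M(T^{-1}(F))$. This is the right side, as $\gamma$ is concentrated on $\Gamma$.
\end{proof}

\section{Optimal Transport Plans}\label{sec:plans}
In this section $\nu$ is arbitrary and $\gamma$ is any optimal plan. It is concentrated on $\Gamma\cap(A^\circ\times B^\circ)$.

\begin{lemma}\label{lem:neg}
If $\la m_\tau,n_\sigma\ra=-k<0$, then
$$(k+1)\,\gamma(\sigma^\circ\times\tau^\circ)\leq\sup_{E\subset\tau^\circ}\big(\nu(E)-k\nu(p_\sigma(E))\big).$$
In particular, $\gamma$ gives no mass to a dominated pair.
\end{lemma}
\begin{proof}
Let $S$ and $E$ be the two projections of $\Gamma\cap(\sigma^\circ\times\tau^\circ)$. They are countable unions of compact sets. Put $\beta=\gamma(\sigma^\circ\times\tau^\circ)=\gamma(S\times E)$.

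For $n\in E$ we have $p_\sigma(n)=n+\rho n_\sigma$ with $\rho>0$. By Lemma~\ref{lem:ray}, every partner of $p_\sigma(n)$ in $A^\circ$ belongs to $S$. Hence $\nu(p_\sigma(E))=\gamma(S\times p_\sigma(E))$. Since $p_\sigma(E)\subset B_\sigma$ is disjoint from $E$, we get
$$\nu(p_\sigma(E))+\beta\leq\mu_M(S).$$
Exchanging the roles of $A$ and $B$ and using Lemma~\ref{lem:Jac} gives
$$k\mu_M(S)+\beta=\mu_M(p_\tau(S))+\beta\leq\nu(E).$$
Multiply the first inequality by $k$ and add the second.
\end{proof}

\begin{lemma}\label{lem:mirror}
The plan $\gamma$ gives no mass to a mirrored pair.
\end{lemma}
\begin{proof}
Write the reflection and its adjoint as $sm=m-\la m,\eta\ra e$ and $s^*n=n-\la e,n\ra\eta$, where $\la e,\eta\ra=2$. The hypothesis says that $\la m_\tau,\eta\ra\la e,n_\sigma\ra<0$. After changing the signs of both $e$ and $\eta$ if necessary, $\la e,n_\sigma\ra>0>\la m_\tau,\eta\ra$. For $m\in\sigma$, the inequality $\la sm,n_\sigma\ra\leq1$ gives $\la m,\eta\ra\geq0$. For $n\in\tau$, the inequality $\la m_\tau,s^*n\ra\leq h(m_\tau)$ gives $\la e,n\ra\leq0$. Both are strict on the open facets, since no facet lies in a linear hyperplane.

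The map $s$ preserves $\mu_M$, which is a multiple of the cone measure of $\Delta$. So the image of $\gamma$ under $(s,s^*)$ is also optimal. If the support of $\gamma$ contained a point $(m,n)\in\sigma^\circ\times\tau^\circ$, then $(m,n)$ and $(sm,s^*n)$ would both lie in $\Gamma$. But
$$\la m-sm,n-s^*n\ra=2\la m,\eta\ra\la e,n\ra<0,$$
contradicting \eqref{eq:mon}.
\end{proof}

The third constraint comes from the classical first variation of the cost along a divergence free vector field. The field we use is constant on each facet of $\Delta$.

\begin{lemma}\label{lem:curl}
For every skew form $\omega$ on $N_\R$,
$$\sum_\sigma\int_{\sigma^\circ\times B}\omega(n_\sigma,n)\,d\gamma(m,n)=0 .$$
\end{lemma}
\begin{proof}
The vector $\zeta_\sigma=\omega(n_\sigma,\cdot)\in M_\R$ is tangent to $\sigma$, since $\omega(n_\sigma,n_\sigma)=0$. So the left side equals $I(\Phi)$, where
$$I(u)=\sum_\sigma\int_\sigma\partial_{\zeta_\sigma}u\,d\mu_M .$$
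If $u$ is smooth on $M_\R$, the divergence theorem in lattice coordinates gives
$$I(u)=\sum_\sigma\int_\sigma\omega(n_\sigma,du)\,d\mu_M=\int_\Delta\sum_{i,j}\omega_{ij}\,\partial_i\partial_ju=0 .$$
For Lipschitz $u$, each term of $I(u)$ is an integral of $u$ over $\partial\sigma$. Hence $I$ is continuous under uniform convergence of such functions, and mollifying $\Phi$ gives $I(\Phi)=0$.
\end{proof}

\section{Monge-Amp\`ere Equation}\label{sec:MA}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be an optimal plan. By Lemmas~\ref{lem:neg} and~\ref{lem:mirror}, it is concentrated on incident and critical pairs. Let $\nu_0$ be the marginal on $B$ of its critical part. By Lemma~\ref{lem:ray}, $\nu_0$ is concentrated on $K$.

Let $n\in\tau^\circ$. If $(\sigma,\tau)$ is incident, then $p_\sigma(n)=n$. If it is orthogonal, then $p_\sigma(n)\in\partial\tau$. So Lemma~\ref{lem:push} gives
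$$\MA(\Psi|_{B^\circ})=\nu-\nu_0 .$$
In particular, this measure is absolutely continuous, and gives no mass to the set where $\Psi|_{B^\circ}$ is not differentiable. At any other point of $K\cap\tau^\circ$, the gradient lies in $\pi_\tau(\sigma)$ for some $\sigma$ orthogonal to $\tau$. These sets have measure zero, because $\sigma$ is parallel to $m_\tau$. Thus $\MA(\Psi|_{B^\circ})(K)=0$, and $\nu_0=\nu|_K$. This proves the first two claims.

If $\nu(K)=0$, then $\Psi$ solves \eqref{eq:MA}. Conversely, if \eqref{eq:MA} is solvable, Theorem~A provides an optimal plan with $\nu_0=0$, so $\nu(K)=0$.
\end{proof}

\begin{proof}[Proof of the first claim in Theorem~\ref{thm:bal}]
Let $\gamma$ be an optimal plan concentrated on $Z$ and put $\nu_\sigma=\gamma(\sigma^\circ\times\cdot)$. These measures have the required supports and masses, and \eqref{eq:bal} is Lemma~\ref{lem:curl}.
\end{proof}

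\section{Polygons}\label{sec:polygons}
Let $d=1$ and $\nu=\nu_N$, and identify $M$ and $N$ with $\Z^2$. Parametrize $A$ and $B$ counterclockwise by lattice length, as periodic curves $m(s)$ and $n(r)$ with periods $a$ and $b$. Put $c=a/b$, so that $\nu_N=c\,dr$. Number the edges of $\Delta_h^\vee$ periodically as $\tau_i=n([r_i,r_{i+1}])$, $i\in\Z$, with $\ell$ edges in each period. Write $m_{\tau_i}=m(s_i)$, where $s_i$ is increasing and $s_{i+\ell}=s_i+a$. Let $[s_i^-,s_i^+]\ni s_i$ be the interval parametrizing $\St(m_{\tau_i})$. The sequences $s_i^\pm$ are non-decreasing. Finally, put
$$\theta=\frac1b\sum_{i=0}^{\ell-1}\int_{r_i}^{r_{i+1}}(s_i-cr)\,dr .$$

\begin{proposition}\label{prop:poly}
The data is stable if and only if it is balanced, and this holds if and only if
\begin{equation}\label{eq:poly}
s_i^-\leq cr_i+\theta\quad\text{and}\quad cr_{i+1}+\theta\leq s_i^+\qquad\text{for }0\leq i<\ell .
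\end{equation}
In this case the map $n(r)\mapsto m(cr+\theta)$ defines an optimal plan.
\end{proposition}
\begin{proof}
If $J$ denotes rotation by $\pi/2$, then $m'=Jn_\sigma$ on $\sigma$ and $n'=Jm_\tau$ on $\tau$. Hence $\la m',n'\ra=\la m_\tau,n_\sigma\ra$. Since $\la m_\tau,Jm_\tau\ra=0$, it follows that
\begin{equation}\label{eq:lin}
\la m(s),n'(r)\ra=s-s_i\qquad\text{for }s\in[s_i^-,s_i^+],\ r\in(r_i,r_{i+1}).
\end{equation}

We know that stable data is balanced. Assume next that the data is balanced. Cut each edge $\sigma$ into consecutive arcs of lengths $\nu_\sigma(\tau_i)$, one for each $m_{\tau_i}\in\sigma$, in the order of the $s_i$. The arcs labelled $i$ join to an interval of length $c(r_{i+1}-r_i)$ inside $[s_i^-,s_i^+]$, and these intervals follow one another. So they are the images of the intervals $[r_i,r_{i+1}]$ under $S(r)=cr+\theta'$, for some $\theta'$.

If $\sigma$ and $\sigma'$ are both incident to $\tau$, then $n_\sigma-n_{\sigma'}$ is parallel to $\tau$, so $(n_\sigma-n_{\sigma'})\wedge n$ is constant on $\tau$. The left side of \eqref{eq:bal} therefore depends only on the masses $\nu_\sigma(\tau)$, and we may compute it with the plan defined by $S$. Integrating by parts and using \eqref{eq:lin}, we get
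$$0=\int_{r_0}^{r_0+b}\Big\la\frac{d}{dr}m(S(r)),n(r)\Big\ra dr=-\sum_{i=0}^{\ell-1}\int_{r_i}^{r_{i+1}}(cr+\theta'-s_i)\,dr .$$
Thus $\theta'=\theta$, which gives \eqref{eq:poly}.

Finally, assume \eqref{eq:poly} and put $S(r)=cr+\theta$. The plan $\gamma_S$ defined by $S$ is concentrated on $Z$. Define $\psi$ and $\phi$ by
$$\psi'(r)=\la m(S(r)),n'(r)\ra,\qquad\phi(S(r))=\la m(S(r)),n(r)\ra-\psi(r).$$
They are periodic by \eqref{eq:lin} and the choice of $\theta$. The function $G(s,r)=\la m(s),n(r)\ra-\phi(s)-\psi(r)$ on $A\times B$ vanishes when $s=S(r)$, and
$$\partial_rG=\la m(s)-m(S(r)),n'(r)\ra .$$

Let $s\in[s_i^-,s_i^+]$ and $r\in[r_i,r_{i+1}]$. If $t\in(r_j,r_{j+1})$ lies between $r$ and $S^{-1}(s)$, then $s\in[s_j^-,s_j^+]$, by \eqref{eq:poly} and the monotonicity of $s_j^\pm$. Hence $\partial_rG(s,t)=s-S(t)$, and $G(s,r)=-(s-S(r))^2/(2c)$. This shows that $G\leq0$ on $Z$.

Now let $(\sigma,\tau)$ be orthogonal and $(m,n)\in\sigma\times\tau$. The derivative of $G(m,\cdot)$ along $\tau$ in the direction $n_\sigma$ is $1-\la m(S(r)),n_\sigma\ra\geq0$. So $G(m,n)\leq G(m,p_\sigma(n))\leq0$, as $(m,p_\sigma(n))\in Z$.

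By Theorem~\ref{thm:main}, an optimal plan $\gamma$ is concentrated on incident and orthogonal pairs. Therefore
$$\int\la m,n\ra\,d\gamma\leq\int\phi\,d\mu_M+\int\psi\,d\nu_N=\int\la m,n\ra\,d\gamma_S .$$
So $\gamma_S$ is optimal and the data is stable.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Existence}
\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Number the facets so that $(\sigma_i,\tau_j)$ is incident for $i\neq j$, and put $k_i=-\la m_{\tau_i},n_{\sigma_i}\ra$. Pair the relations $\sum_j\mu_M(\sigma_j)n_{\sigma_j}=0$ and $\sum_j\nu_N(\tau_j)m_{\tau_j}=0$ with $m_{\tau_i}$ and $n_{\sigma_i}$, respectively. This gives
$$\frac{\mu_M(\sigma_i)}{\mu_M(A)}=\frac{\nu_N(\tau_i)}{\nu_N(B)}=\frac1{k_i+1}.$$
In particular $k_i>0$, so there are no orthogonal pairs. Theorem~\ref{thm:main} now gives a solution when $\Lambda\leq\kappa^2$.

If $\Lambda>\kappa^2$, choose $i$ with $k_i=\kappa$, and let $f$ be proportional to $\Lambda$ on $\tau_i$ and to $1$ elsewhere. Then
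$$\frac{\nu(\tau_i)}{\nu(B)}=\frac{\Lambda}{\Lambda+\kappa}>\frac{\kappa}{\kappa+1}=\frac{\mu_M(\St(m_{\tau_i}))}{\mu_M(A)},$$
so no plan is concentrated on $Z$. For $\PP^{d+1}$, every $k_i$ equals $d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Let $(\sigma,\tau)$ be orthogonal. Since $h=h_0$, the point $m_\tau$ is a vertex of $\Delta$. It does not maximize $\la\cdot,n_\sigma\ra$, so this function increases along some edge $[m_\tau,m']$. By integrality $\la m',n_\sigma\ra=1$, and so the edge has lattice length one. Let $s$ be a reflection that preserves $\Delta$ and reverses this edge. Its adjoint preserves $\Delta^\vee$ and the cone measure $\nu_N$. As $sm_\tau=m'$, the pair is mirrored. Thus there are no critical pairs and $\Delta$ is stable. The definition of stability is symmetric in $\Delta$ and $\Delta^\vee$.
\end{proof}

\begin{lemma}\label{lem:bundle}
If $Y$ is the projectivization of a sum of line bundles over a product of projective spaces, then $\Delta$ satisfies the hypothesis of Corollary~\ref{cor:edges}.
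\end{lemma}
\begin{proof}
The vertices of $\Delta^\vee$ fall into one group for the fibre and one for each factor of the base. The linear relations among them are generated by two kinds: the sum of the fibre group is zero, and the sum of each base group is a given combination of the fibre group. Each facet of $\Delta^\vee$ omits one vertex from each group. The two facets dual to the endpoints of an edge of $\Delta$ differ by exchanging two vertices from one group.

If this is the fibre group, the length of the edge is the size of that group, which is at least two. Otherwise, the transposition of the two vertices preserves all relations. It therefore extends to a reflection of $\Delta^\vee$, whose adjoint reverses the edge.
\end{proof}

By Kleinschmidt's classification \cite{Kl}, a smooth projective toric variety of Picard number at most two is of this form, possibly over a point. This proves the statement on Picard number in Theorem~\ref{thm:Delzant}. The ten threefolds mentioned in the introduction are the five of Picard number at most two, the four $\PP^1$-bundles over $\PP^1\times\PP^1$, and the product of $\PP^1$ with the del Pezzo surface of degree six.

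\subsection{Balanced data which is not stable}
Let $C=[-1,1]^2$ and $D=\{|y_1|+|y_2|\leq1\}$. Take $\Delta=C\times[-1,1]$ and
$$h(m)=\max(|m_1|,|m_2|)+|m_3|,$$
so that $\Delta_h^\vee=D\times[-1,1]$. The following lemma completes the proof of Theorem~\ref{thm:bal}.

\begin{lemma}
The data $(\Delta,h,\nu_N)$ is balanced but not stable.
\end{lemma}
\begin{proof}
Define $L:D\to C$ by $L(y)=(y_1+y_2,2y_2)$ for $0\leq y_2\leq y_1$, and extend it by the symmetries of the square. It is homogeneous of degree one and has Jacobian $2$. The map $(y,t)\mapsto(L(y),t)$ sends $\nu_N$ to $\mu_M$, and its graph lies in $Z$. It commutes with the sign changes of the coordinates, and these fix no nonzero element of $\Lambda^2N_\R$. So the data is balanced. By Proposition~\ref{prop:poly}, $L|_{\partial D}$ is an optimal map from $\partial D$ to $\partial C$.

Assume $\gamma$ is an optimal plan concentrated on $Z$. The two top facets are incident only to each other, and so are the two bottom facets. Thus $\gamma$ couples top with top, and $\partial C\times[-1,1]$ with $\partial D\times[-1,1]$. On the latter sets the measures are products and the cost is a sum, so $(y,t)\mapsto(L(y),t)$ is optimal there. Its graph therefore lies in $\Gamma$.

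Put $\phi(x)=\Phi(x,1)-1$ and $\psi(y)=\Psi(y,1)$. Then $\phi(x)+\psi(y)\geq\la x,y\ra$ on $C\times D$. Equality holds on the graph of $L|_{\partial D}$ and on the support of the top part of $\gamma$. Write $\av$ for averages with respect to lattice measure, and let $\mathcal E$ be the average of $\la x,y\ra$ for the top part of $\gamma$. Then $\mathcal E=\av_C\phi+\av_D\psi$. The divergence theorem gives two identities of Pohozaev type:
$$\mathcal E=\av_D\la\nabla\psi,y\ra=2\av_{\partial D}\psi-2\av_D\psi,\qquad\mathcal E=2\av_{\partial C}\phi-2\av_C\phi .$$
Adding them and using homogeneity, we find
$$\mathcal E=\tfrac12(\av_{\partial C}\phi+\av_{\partial D}\psi)=\tfrac12\av_{\partial D}\la L(y),y\ra=\av_D\la L(y),y\ra .$$
Hence $\phi(L(y))+\psi(y)=\la L(y),y\ra$ throughout $D$, and $L=\nabla\psi$ almost everywhere. This is impossible, because the matrix of $L$ on $\{0<y_2<y_1\}$ is not symmetric.
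\end{proof}

\subsection{Unstable Delzant polytopes}
Put $q=d+1\geq4$. Let $e_1,\dots,e_{q-1},f$ be a basis of $N$, and define $e_q$, $e_0$ and $g$ by
$$e_1+\dots+e_q=(q-2)f,\qquad e_0=-f,\qquad g=e_1+f .$$
Let $\Delta$ be the set where $\la m,v\ra\leq1$ for all $v\in\{e_0,\dots,e_q,f,g\}$. In the coordinates $x=1-\la m,e_0\ra$ and $u_i=1-\la m,e_i\ra$, it is given by
$$0\leq x\leq2,\quad u_i\geq0,\quad u_1\geq x-1,\quad u_1+\dots+u_q=2q-2-(q-2)x .$$
Its slice at level $x$ is a standard $(q-1)$-simplex, dilated by $2q-2-(q-2)x$ if $x\leq1$ and by $2q-1-(q-1)x$ if $x\geq1$. Thus its vertices lie at the levels $0$, $1$ and $2$. With $I=\{e_1,\dots,e_q\}$, the normals of the facets through them are
$$
\begin{array}{lll}
x=0:&\{e_0\}\cup(I\setminus\{e_i\}),&1\leq i\leq q,\\
x=1:&\{g\}\cup(I\setminus\{e_i\}),&2\leq i\leq q,\\
x=2:&\{f,g\}\cup(I\setminus\{e_1,e_i\}),&2\leq i\leq q,\\
x=2:&\{f\}\cup(I\setminus\{e_1\}).&
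\end{array}
$$
Each of these $3q-1$ sets is a basis of $N$. So $\Delta$ is reflexive and Delzant. It has $q+3$ facets, so $Y$ has Picard number three. The sets listed are the vertex sets of the facets of $\Delta^\vee$, which all have the same $\nu_N$-mass.

\begin{lemma}\label{lem:Delzant}
For every $q\geq4$, the data $(\Delta,h_0,\nu_N)$ is not balanced.
\end{lemma}
\begin{proof}
Multiply both measures by $d!$, and write $\sigma_v$ for the facet with normal $v$. Integrating over the slices gives $\mu_M(\sigma_{e_0})=(2q-2)^{q-1}$ and
$$\mu_M(A)=q!\operatorname{vol}(\Delta)=\frac{(2q-2)^q-q^q}{q-2}+\frac{q^q-1}{q-1}<\frac{(2q-2)^q}{q-2}.$$
If $q\geq5$, then $q^2-5q+2>0$, and so
$$\frac{\mu_M(\sigma_{e_0})}{\mu_M(A)}>\frac{q-2}{2q-2}>\frac q{3q-1}=\frac{\nu_N(B_{\sigma_{e_0}})}{\nu_N(B)} .$$
Hence $\nu_N$ has no splitting with the required masses.

Now let $q=4$. Then $\mu_M(A)=605$, and each facet of $\Delta^\vee$ has mass $55$. The facets $\sigma_{e_0},\sigma_{e_1},\sigma_g,\sigma_f$ have masses
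$$216,\qquad3\int_0^1(6-2x)^2dx=76,\qquad3\int_1^2(7-3x)^2dx=21,\qquad1 .$$
Since $216<4\cdot55$, the previous argument fails, and we use \eqref{eq:bal}. Let $\omega$ be the pull-back of $3\det$ under the linear map $N_\R\to\R^2$ given by
$$f\mapsto(1,0),\qquad e_1\mapsto(0,1),\qquad e_2,e_3,e_4\mapsto(\tfrac23,-\tfrac13).$$
Let $\lambda_0,\lambda_1,\lambda_g,\lambda_f$ be the barycentric coordinates on $B$ belonging to $e_0,e_1,g,f$. For $i=2,3,4$, the function $\omega(e_i,n)$ equals
$$w(n)=-\lambda_0+2\lambda_1+3\lambda_g+\lambda_f .$$
The vertices $e_0,e_1,g,f$ lie in $4,6,6,4$ facets, respectively, so
$$\int_Bw\,d\nu_N=\tfrac{55}4(-4+12+18+4)=412.5 .$$
Using that barycentric coordinates sum to one, we find that on $B_{\sigma_v}$
$$
\omega(v,n)-w(n)=
\begin{cases}
1-6\lambda_1,&v=e_0,\\
-2+6\lambda_0-4\lambda_g\ \geq\ -3-(4\lambda_g-1)_+,&v=e_1,\\
-3+4\lambda_1-\lambda_f\ \geq\ -4,&v=g,\\
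-1+\lambda_g\ \geq\ -1,&v=f.
\end{cases}
$$
Three facets contain both $e_0$ and $e_1$, and three contain both $e_1$ and $g$. On a $3$-simplex, a barycentric coordinate $\lambda$ has mean $1/4$, and $(4\lambda-1)_+$ has mean $(3/4)^4$. So any splitting with the required supports and masses satisfies
\begin{align*}
\sum_v\int\omega(v,n)\,d\nu_{\sigma_v}&\geq412.5+\Big(216-6\cdot\frac{165}4\Big)-\Big(228+165\cdot\frac{81}{256}\Big)-84-1\\
&>15 .
\end{align*}
Thus \eqref{eq:bal} fails.
\end{proof}

By Theorem~\ref{thm:bal}, equation \eqref{eq:MA} has no solution for these polytopes. This is the second statement of Theorem~\ref{thm:Delzant}.

\subsection{A classification of reflexive polygons}
There are $16$ reflexive polygons \cite{PR}. The five triangles, the square and its dual have no orthogonal pairs, so they are stable. Up to duality, the other nine are listed below. The first, second and fifth have distinct duals, and the rest are self-dual.

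We take $s_0=r_0=0$ at the first vertex listed and put $w_i=r_{i+1}-r_i$. Then $\theta=\frac1b\sum_iw_is_i-\frac a2$. Since $s_i^\pm=s_{i\pm1}$, condition \eqref{eq:poly} says that $\theta$ lies in the interval $\Theta=\bigcap_i[s_{i-1}-cr_i,\,s_i-cr_i]$.

\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
vertices & $(w_i)$ & $\Theta$ & $\theta$ & stable\\ \hline
$(0,1),(-1,1),(0,-1),(1,0)$ & $1,2,3,2$ & $[-1/2,0]$ & $-1/4$ & yes\\
$(1,1),(0,1),(-1,0),(0,-1),(1,0)$ & $1,1,2,2,1$ & $[-3/7,-2/7]$ & $-5/14$ & yes\\
$\pm(1,0),\pm(1,1),\pm(0,1)$ & all $1$ & $[-1,0]$ & $-1/2$ & yes\\
$(0,1),(-1,0),(-1,-1),(1,-1),(1,0)$ & $2,1,1,1,1$ & $\{-1\}$ & $-1$ & yes\\
$(1,1),(-1,1),(0,-1),(1,0)$ & $1,2,3,1$ & $\emptyset$ & $-1/14$ & no\\
$(-1,-1),(1,-1),(1,0),(-1,1)$ & $1,1,2,2$ & $\{0\}$ & $-1/3$ & no\\ \hline
\end{tabular}
\end{center}

So exactly three reflexive polygons are unstable. The fifth polygon and its dual were found in \cite{AH}. The last one admits a transport plan concentrated on $Z$, and is obstructed only by \eqref{eq:bal}. None of the three is Delzant, which completes the proof of Theorem~\ref{thm:Delzant}.

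\end{document}
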